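\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{trace}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Melnikov Stability Criteria for Forced-Damped Response\\ from Two Exact Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A periodic orbit of a Hamiltonian system may survive weak damping and resonant forcing. Cenedese and Haller showed how to decide the stability of the surviving orbit from the slope of a Melnikov function, the slope of the period function and certain volume contraction rates. We give a short proof of their criteria for any number of degrees of freedom and any resonance. The proof expands neither the orbit nor its monodromy matrix. It uses two exact identities along the perturbed orbit, each with the small parameter as an explicit factor, and then passes to the limit by continuity. As a by-product, the Hamiltonian need only be twice continuously differentiable.
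\end{abstract}

\section{Introduction}

The resonant response of a lightly damped structure often lies close to a periodic orbit of its conservative limit. Cenedese and Haller \cite{CHexist} identified the orbits that survive in this way through the zeros of a Melnikov function. In \cite{CH}, they then obtained criteria for the instability and the asymptotic stability of the response, with no restriction on dimension or amplitude and no integrability assumption. These criteria, Theorems 4.2 and 4.3 of \cite{CH}, are the subject of the present paper.

For one degree of freedom, such criteria belong to the classical subharmonic Melnikov method \cite{GH,Yagasaki}. For the general case, the only proof we know is the original one. It expands the orbit and its monodromy matrix to first order in the perturbation parameter $\eps$, which brings in the third derivative of the Hamiltonian $H$. It then reduces this expansion to blocks and expands a double multiplier in powers of $\sqrt{\eps}$. The third derivative does not appear in the criteria and has to be eliminated twice, once by a symplectic trace identity and once by integration by parts against the adjoint variational equation.

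In this work, we avoid these steps by computing along the perturbed orbit itself. The conservative limit preserves the symplectic form and is invariant under time translation. The perturbation breaks each property by a term that is \emph{exactly} $\eps$ times an integral, and the limit of that integral follows from continuity alone. The first property gives the product of the multipliers $\mu_j$ in a spectral cluster. The second gives $(1-\mu_1)(1-\mu_2)$ for the two multipliers near $1$. These two numbers suffice for both criteria, so no individual multiplier is ever computed.

Both ingredients have classical antecedents. Following the symplectic form along solutions of a linear system underlies Krein's theory \cite{YS} and Dressler's pairing rule for uniformly damped systems \cite{Dressler}; related eigenvalue formulas for non-Hamiltonian perturbations of equilibria appear in \cite{MacKay,MO}. For forced limit cycles, the link between the slope of a bifurcation function, the fixed point index and stability is well known; see \cite{Makarenkov} and the work of Malkin and Loud discussed there. Differentiating the equation of motion in time is also a standard device. In \cite{CH} it is applied to the first-order correction of the orbit, while we apply it to the exact orbit. Our contribution is the resulting proof, not the criteria.

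We first state the criteria and check our formulas on a solvable example. The complete proof is in the Appendix.

\section{Setup}
\label{sec:setup}

We study a system with $n\geq1$ degrees of freedom in the form
\begin{equation}
\label{eq:sys}
\dot x=JDH(x)+\eps g(x,t;\delta,\eps),\qquad
J=\begin{bmatrix}0&I\\-I&0\end{bmatrix},
\end{equation}
where $x$ ranges over an open subset of $\R^{2n}$, the gradient $DH$ is a column vector, $\eps\geq0$, and $g$ is $\delta$-periodic in $t$. We assume that $H\in C^2$ and that $g$, $\partial_xg$ and $\partial_tg$ are jointly continuous in all arguments. This includes the mechanical systems of \cite{CH}, for which $H\in C^4$ and $g=(0,Q)$ with $Q$ the non-conservative force.

For $\eps=0$, let $x_0(t)$ be a periodic solution with minimal period $\tau>0$ and orbit $\cZ$. We put $z=x_0(0)$ and $h=H(z)$. The linearized flow $X_0(t)$ solves
\[
\dot X_0=JD^2H(x_0(t))X_0,\qquad X_0(0)=I,
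\]
and is symplectic: $X_0^\top JX_0=J$.

\section{The Melnikov function and the perturbed orbit}
\label{sec:mel}

Fix relatively prime positive integers $m$ and $l$, and let $\Pi=X_0(m\tau)$. The Melnikov function of the $m:l$ resonance is
\begin{equation}
\label{eq:mel}
M_{m:l}(s)=\int_0^{m\tau}\big\langle DH(x_0(t+s)),\,g(x_0(t+s),t;m\tau/l,0)\big\rangle\,dt .
\end{equation}
The orbits whose stability is in question are those of the following assumption.
\begin{enumerate}[label=(A.\arabic*)]
\item For small $\eps>0$, system \eqref{eq:sys} with $\delta=\delta_\eps$ has a solution $x_\eps(t)$ of period $\sigma_\eps=l\delta_\eps$, with orbit $\cZ_\eps$, such that $x_\eps(0)\to z$ and $\sigma_\eps\to m\tau$ as $\eps\to0$.
\end{enumerate}

\begin{remark}
In \cite{CH}, the first assumption is instead that $\cZ$ satisfies a nondegeneracy condition ($m$-normality) and that $M_{m:l}$ has a simple zero at $0$. There $\cZ_\eps$ denotes the orbit supplied by the earlier existence theorem \cite[Theorem 3.1]{CHexist}, for which $x_\eps(0)=z+O(\eps)$ and $\sigma_\eps=m\tau+O(\eps)$. Every orbit considered in \cite{CH} therefore satisfies (A.1). Our proof uses neither that existence theorem nor any rate of convergence.
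\end{remark}

\section{Stability of perturbed periodic solutions}
\label{sec:stab}

Let $P_\eps$ be the derivative of the time-$\sigma_\eps$ map of \eqref{eq:sys} at its fixed point $x_\eps(0)$. Its eigenvalues are the Floquet multipliers of $\cZ_\eps$. We use the principle of linearized stability: $\cZ_\eps$ is asymptotically stable if the spectral radius of $P_\eps$ is less than $1$, and unstable if it exceeds $1$. The remaining standing assumptions are those of \cite{CH}.
\begin{enumerate}[label=(A.\arabic*),start=2]
\item Every eigenvalue of $\Pi$ has modulus $1$.
\item The eigenvalue $1$ of $\Pi$ is algebraically double and geometrically simple.
\end{enumerate}
Under (A.3), the classical cylinder theorem \cite{MeyerOffin} places $\cZ$ in a family of conservative periodic orbits parametrized by energy. That is, there are $C^1$ functions $\zeta(\eta)$ and $T(\eta)$ near $\eta=h$, with $\zeta(h)=z$ and $T(h)=\tau$, such that the unperturbed flow $\varphi^t$ satisfies
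\begin{equation}
\label{eq:family}
\varphi^{T(\eta)}(\zeta(\eta))=\zeta(\eta),\qquad H(\zeta(\eta))=\eta .
\end{equation}
This defines the period function $T$ that appears in the criteria.

\begin{definition}
Let $\cV\subseteq\R^{2n}$ be a $\Pi$-invariant subspace of dimension $2v$. Let the columns of $R_\cV$ be a basis of $\cV$, and write $\Pi R_\cV=R_\cV B_\cV$. The subspace is \emph{strongly invariant} if $\det B_\cV=1$ and no eigenvalue of $B_\cV$ occurs among the other $2n-2v$ eigenvalues of $\Pi$.
\end{definition}

Such a subspace is a sum of real generalized eigenspaces of $\Pi$, and the remaining ones form an invariant complement. The matrix $B_\cV$ may have multiple eigenvalues and Jordan blocks. We write $\cT$ for the two-dimensional generalized eigenspace of the eigenvalue $1$, and $\cN$ for its invariant complement. Following \cite{CH}, the \emph{volume contraction} of $\cV$ is
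\begin{equation}
\label{eq:C}
C_\cV=-\frac{1}{m\tau v}\int_0^{m\tau}\tr\Big(S_\cV X_0^{-1}(t)\,\partial_xg(x_0(t),t;m\tau/l,0)\,X_0(t)R_\cV\Big)\,dt ,
\end{equation}
where $S_\cV=(R_\cV^\top JR_\cV)^{-1}R_\cV^\top J$. The inverse exists by Lemma \ref{lem:lin}.

\subsection{Conditions for instability}

\begin{theorem}[Cenedese and Haller]
\label{thm:unstable}
Assume (A.1)--(A.3). Each of the following conditions implies that $\cZ_\eps$ is unstable for all sufficiently small $\eps>0$:
\begin{enumerate}[label=(\roman*)]
\item $T'(h)M_{m:l}'(0)<0$;
\item $C_\cV<0$ for some strongly invariant subspace $\cV$.
\end{enumerate}
\end{theorem}

The statement in \cite{CH} lists separately the case $T'(h)M'_{m:l}(0)>0$, $C_\cT<0$. This is covered by \textit{(ii)} with $\cV=\cT$, which we allow for every $n\geq1$.

\subsection{Conditions for asymptotic stability}

\begin{theorem}[Cenedese and Haller]
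\label{thm:stable}
Assume (A.1)--(A.3). Suppose that the eigenvalues of $\Pi$ on $\cN$ form $n-1$ distinct non-real conjugate pairs, with invariant planes $\cN_1,\dots,\cN_{n-1}$. If
\[
T'(h)M_{m:l}'(0)>0,\qquad C_\cT>0,\qquad C_{\cN_k}>0\quad(k=1,\dots,n-1),
\]
then $\cZ_\eps$ is asymptotically stable for all sufficiently small $\eps>0$.
\end{theorem}

\subsection{Two products of multipliers}

Since $P_\eps\to\Pi$, exactly $2v$ multipliers, counted with multiplicity, approach the eigenvalues of $B_\cV$. We call them the \emph{multipliers issuing from} $\cV$. In the Appendix, we prove that
\begin{align}
\log|\mu_1\cdots\mu_{2v}|&=-\eps\,m\tau v\,C_\cV+o(\eps)
&&\text{for those issuing from }\cV,\label{eq:first}\\
(1-\mu_1)(1-\mu_2)&=\eps\,mT'(h)M_{m:l}'(0)+o(\eps)
&&\text{for those issuing from }\cT.\label{eq:second}
\end{align}
Both theorems follow from the signs in these two formulas.

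\section{Example}

The following system gives an independent check of the signs and constants. With $u_j=q_j-ip_j$, take $H=\frac14|u_1|^4+\frac{\nu}{2}|u_2|^2$ and
\[
\dot u_1=i|u_1|^2u_1+\eps(e^{it}-\alpha u_1),\qquad \dot u_2=(i\nu-\eps\beta)u_2,
\]
where $0<\alpha<1$ and $2\nu\notin\mathbb Z$. Let $m=l=1$, and let $x_0$ be given by $u_1=e^{i(t+\phi)}$, $u_2=0$, with $\cos\phi=\alpha$. Then $\tau=2\pi$ and
\[
T'(h)=-4\pi,\qquad M_{1:1}(s)=2\pi\big(\cos(\phi+s)-\alpha\big),\qquad C_\cT=2\alpha,\qquad C_\cN=2\beta .
\]
The substitution $u_1=\rho e^{i(t+\theta)}$ makes the first equation autonomous:
\[
\dot\rho=\eps(\cos\theta-\alpha\rho),\qquad \dot\theta=\rho^2-1-\eps\rho^{-1}\sin\theta .
\]
At the equilibrium near $(1,\phi)$, the Jacobian has trace $-2\eps\alpha$ and determinant $2\eps\sin\phi+o(\eps)$. Its eigenvalues $\lambda_j$ give the multipliers $\mu_j=e^{2\pi\lambda_j}$, so
\[
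\log|\mu_1\mu_2|=-4\pi\eps\alpha,\qquad (1-\mu_1)(1-\mu_2)=8\pi^2\eps\sin\phi+o(\eps).
\]
The other two multipliers are $e^{2\pi(\pm i\nu-\eps\beta)}$. All of these values agree with \eqref{eq:first} and \eqref{eq:second}.

\section{Conclusion}

We have derived the stability criteria of \cite{CH} from two products of multipliers. The volume contractions measure the failure of the perturbed flow to preserve the symplectic form. The slope of the Melnikov function measures the failure of the velocity to solve the variational equation. Both failures are exact multiples of $\eps$, which explains why neither the displacement of the orbit, nor the detuning of its period, nor the third derivative of $H$ enters the criteria.

\appendix
\section{Proofs of the main results}

We set $\delta_0=m\tau/l$ and, for small $\eps\geq0$, abbreviate
\[
G_\eps(t)=\partial_xg(x_\eps(t),t;\delta_\eps,\eps),\qquad
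\gamma_\eps(t)=(\partial_tg)(x_\eps(t),t;\delta_\eps,\eps).
\]
Then $P_\eps=X_\eps(\sigma_\eps)$, where
\begin{equation}
\label{eq:var}
\dot X_\eps=\big(JD^2H(x_\eps)+\eps G_\eps\big)X_\eps,\qquad X_\eps(0)=I .
\end{equation}
By (A.1) and continuous dependence of solutions, $x_\eps$, $\dot x_\eps$, $X_\eps$, $G_\eps$ and $\gamma_\eps$ converge to their values at $\eps=0$, uniformly on bounded time intervals. In particular, $P_\eps\to\Pi$.

\subsection{Two facts from linear algebra}

Both parts of the next lemma are standard; see \cite{MeyerOffin} and \cite[Chapter II]{Kato}, respectively. We include the proofs for completeness.

\begin{lemma}
\label{lem:lin}
Let $\cV$ be strongly invariant, and write $R=R_\cV$, $B=B_\cV$. Then:
\begin{enumerate}[label=(\roman*)]
\item $R^\top JR$ is invertible;
\item there are real matrices $R_\eps\to R$ and $B_\eps\to B$ with $P_\eps R_\eps=R_\eps B_\eps$. The eigenvalues of $B_\eps$ are thus the multipliers issuing from $\cV$.
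\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cW$ be the invariant complement of $\cV$.

\textit{(i)} Put $L=R^\top J$. From $J\Pi=\Pi^{-\top}J$ we get $L\Pi=B^{-\top}L$, and hence $L\chi(\Pi)=0$ for the characteristic polynomial $\chi$ of $B^{-\top}$. By (A.2), the roots of $\chi$ have the form $1/\mu=\bar\mu$ with $\mu$ an eigenvalue of the real matrix $B$, so they are again eigenvalues of $B$. Therefore $\chi(\Pi)\cW=\cW$ and $L\cW=0$. As $L$ has rank $2v$, it maps $\cV$ onto $\R^{2v}$, so $LR$ is invertible.

\textit{(ii)} Let $E_\eps=\frac{1}{2\pi i}\oint(\lambda I-P_\eps)^{-1}d\lambda$, taken over fixed small circles around the eigenvalues of $B$. This real projection commutes with $P_\eps$ and converges to the projection onto $\cV$ along $\cW$. For small $\eps$, it has rank $2v$, and $R_\eps=E_\eps R\to R$ is a basis of its $P_\eps$-invariant range. This defines $B_\eps$, and $B_\eps\to B$ because $R$ has full column rank.
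\end{proof}

\subsection{Perturbation of the Floquet multipliers}

The first identity is a version of Liouville's formula for symplectic volume.

\begin{lemma}
\label{lem:first}
Formula \eqref{eq:first} holds for every strongly invariant subspace $\cV$.
\end{lemma}

\begin{proof}
Put $U(t)=X_\eps(t)R_\eps$ and $\Omega(t)=U^\top JU$. Since $D^2H$ is symmetric and $J^\top J=-J^2=I$, the Hamiltonian terms of \eqref{eq:var} cancel in $\dot\Omega$, leaving
\[
\dot\Omega=\eps\,(K-K^\top),\qquad K=U^\top JG_\eps U .
\]
Hence $\Omega(t)\to R_\cV^\top JR_\cV$ uniformly on $[0,\sigma_\eps]$, and $\Omega(t)$ is invertible there for small $\eps$. As $\Omega^{-1}$ is skew-symmetric,
\[
\frac{d}{dt}\log|\det\Omega|=\tr(\Omega^{-1}\dot\Omega)=2\eps\tr(\Omega^{-1}K).
\]
Moreover, $U(\sigma_\eps)=U(0)B_\eps$ gives $\det\Omega(\sigma_\eps)=(\det B_\eps)^2\det\Omega(0)$. Integration over one period yields the exact identity
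\begin{equation}
\label{eq:exact1}
\log|\det B_\eps|=\eps\int_0^{\sigma_\eps}\tr\big(\Omega^{-1}U^\top JG_\eps U\big)\,dt .
\end{equation}
As $\eps\to0$, we have $U\to X_0R_\cV$ and, by $X_0^\top J=JX_0^{-1}$, also $\Omega^{-1}U^\top J\to S_\cV X_0^{-1}$. By \eqref{eq:C}, the integral tends to $-m\tau vC_\cV$.
\end{proof}

The second identity says that the velocity $\dot x_\eps(0)$ is almost fixed by $P_\eps$.

\begin{lemma}
\label{lem:second}
Formula \eqref{eq:second} holds.
\end{lemma}

\begin{proof}
As in \cite{CHexist,CH}, we use a basis adapted to the conservative family. Let $f=\dot x_0(0)=JDH(z)\neq0$ and $b=\zeta'(h)$. Since $\dot x_0(t)=X_0(t)f$, we have $\Pi f=f$. Differentiating \eqref{eq:family}, with $mT$ in place of $T$, gives
\begin{equation}
\label{eq:b}
(I-\Pi)b=mT'(h)f,\qquad \langle DH(z),b\rangle=1 .
\end{equation}
As $\langle DH(z),f\rangle=0$, the vectors $f,b$ are independent and form a basis of $\cT$. Differentiating $H\circ\varphi^t=H$ at $z$ gives
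\begin{equation}
\label{eq:energy}
DH(x_0(t))^\top X_0(t)=DH(z)^\top .
\end{equation}
In particular, $DH(z)^\top\Pi=DH(z)^\top$, so $DH(z)$ is orthogonal to $(I-\Pi)\cN=\cN$. Thus $\langle DH(z),\cdot\rangle$ is the $b$-coordinate in the basis $F_0=[\,f\;\;b\;\;R_\cN\,]$ of $\R^{2n}$. (For $n=1$, omit all blocks belonging to $\cN$.)

Now differentiate \eqref{eq:sys} in time. The $\sigma_\eps$-periodic function $y=\dot x_\eps$ solves
\[
\dot y=\big(JD^2H(x_\eps)+\eps G_\eps\big)y+\eps\gamma_\eps ,
\]
so variation of constants yields the exact identity
\begin{equation}
\label{eq:exact2}
(I-P_\eps)\,\dot x_\eps(0)=\eps w_\eps,\qquad
w_\eps=P_\eps\int_0^{\sigma_\eps}X_\eps^{-1}\gamma_\eps\,dt .
\end{equation}
By \eqref{eq:energy}, the $b$-coordinate of $w_0=\lim_{\eps\to0}w_\eps$ is
\[
\langle DH(z),w_0\rangle=\int_0^{m\tau}\langle DH(x_0(t)),\gamma_0(t)\rangle\,dt=-M_{m:l}'(0).
\]
For the last equality, replace $t$ by $t-s$ in the $m\tau$-periodic integrand of \eqref{eq:mel} and differentiate in $s$.

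Apply $I-P_\eps$ to the basis $[\,\dot x_\eps(0)\;\;b\;\;R_\cN\,]$, which tends to $F_0$, and take determinants. By \eqref{eq:exact2}, the first column carries the factor $\eps$. Together with \eqref{eq:b}, this gives
\begin{align*}
\lim_{\eps\to0}\frac{\det(I-P_\eps)}{\eps}
&=\det\Big(F_0^{-1}\big[\,w_0\;\;\;mT'(h)f\;\;\;R_\cN(I-B_\cN)\,\big]\Big)\\
&=\det\begin{bmatrix}\ast&mT'(h)&0\\-M_{m:l}'(0)&0&0\\ \ast&0&I-B_\cN\end{bmatrix}\\
&=mT'(h)M_{m:l}'(0)\,\det(I-B_\cN).
\end{align*}
Finally, $\det(I-P_\eps)=\prod_{j=1}^{2n}(1-\mu_j)$, and the product of the factors issuing from $\cN$ tends to $\det(I-B_\cN)\neq0$. Dividing by this product proves \eqref{eq:second}.
\end{proof}

\subsection{Proof of the main theorems}

Let $\eps>0$ be small. The two multipliers $\mu_1,\mu_2$ issuing from $\cT$ are close to $1$, and are either both real or complex conjugate.

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
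In case \textit{(i)}, formula \eqref{eq:second} gives $(1-\mu_1)(1-\mu_2)<0$. This is impossible for a conjugate pair, so both multipliers are real and one exceeds $1$. In case \textit{(ii)}, formula \eqref{eq:first} shows that the product of the multipliers issuing from $\cV$ has modulus greater than $1$, and hence so does one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
The multipliers issuing from each $\cN_k$ remain a non-real pair $\mu,\bar\mu$, and \eqref{eq:first} gives $|\mu|^2<1$. For $\cT$, formulas \eqref{eq:first} and \eqref{eq:second} give
\[
|\mu_1\mu_2|<1,\qquad (1-\mu_1)(1-\mu_2)>0 .
\]
If $\mu_2=\bar\mu_1$, the first inequality puts both inside the unit circle. If they are real, they are positive, and the second inequality puts them on the same side of $1$. The first then forces both into $(0,1)$. Hence all $2n$ multipliers have modulus less than $1$.
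\end{proof}

\end{document}
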